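\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newtheorem{lema}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Germ}{\mathcal{G}erm_d}
\newcommand{\GL}{\mathrm{GL}(d,\mathbb{C})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\fin}{$\quad_{\blacksquare}$\medskip}

\title{A direct proof of the Liv\v sic theorem\\
for germs of analytic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-1cm}

\noindent{\bf Abstract.} Navas and Ponce proved that a H\"older cocycle of
germs of analytic diffeomorphisms over a hyperbolic system is a coboundary as
soon as it is trivial along periodic orbits. We give a short proof that uses
neither formal power series nor ergodic theory, and assumes neither the scalar
nor the matrix case.

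\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $X$, and let $\mathcal{G}$
be a group. A map $A \colon X \to \mathcal{G}$ generates a {\it cocycle}: we set
$A(0,x) := e_{\mathcal{G}}$ and, for $n \geq 1$,
\[
A(n,x) := A(T^{n-1}x) \cdots A(Tx) A(x), \qquad A(-n,x) := A(n,T^{-n}x)^{-1}.
\]
It is a {\it coboundary} if $A(x) = B(Tx)B(x)^{-1}$ for some continuous
$B \colon X \to \mathcal{G}$. In that case the periodic orbit obstruction
vanishes, that is, $A$ satisfies the {\it POO condition}
\[
A(k,p) = e_{\mathcal{G}} \quad \textrm{whenever } k \geq 1 \textrm{ and } T^k p = p.
\]
The {\it Liv\v sic problem} asks for the converse when $A$ is H\"older-continuous
and $T$ is transitive and hyperbolic. Liv\v sic \cite{LIV} solved it for Abelian
groups. For groups of diffeomorphisms, it was first treated for cocycles close to
the identity \cite{NT,LW}. Without such a restriction, it was solved by Kalinin
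\cite{KAL} for matrices, by Grabarnik and Guysinsky \cite{GG} for Banach rings,
and by Kocsard and Potrie \cite{KP} and Avila, Kocsard and Liu \cite{AKL} for
diffeomorphisms of closed manifolds.

This Note concerns the group $\Germ$ of germs at $0$ of biholomorphisms of
$\C^d$ that fix $0$. We give a new proof of the following result of Navas and
Ponce \cite{NP}. The terminology is recalled in \S\ref{closing} and \S\ref{germs}.

\vspace{0.4cm}

\noindent{\bf Main Theorem.}
{\em Assume that $T$ is topologically transitive and has the closing property.
Then for every $\alpha$-H\"older map $F \colon X \to \Germ$ satisfying the POO
condition, there is an $\alpha$-H\"older map $H \colon X \to \Germ$ with}
\[
F(x) = H(Tx) \circ H(x)^{-1} \quad \textit{for all } x \in X.
\]

\vspace{0.1cm}

The proof in \cite{NP}, the only earlier one that we know, removes the linear
part of $F$ by Kalinin's theorem, whose proof rests on Oseledets' theorem and
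Lyapunov norms. It then solves a scalar cohomological equation for each Taylor
coefficient of $H$, and obtains convergence from the Fa\`a di Bruno formula and
majorant series. Here $H$ is simply the cocycle itself, read along a dense
orbit. The point is to show that all these compositions are defined on a common
ball, and the only dynamical estimate required is one telescoping sum
(Lemma \ref{telescope}), used twice.

The construction along a dense orbit is Liv\v sic's. Its use under a slow growth
assumption is classical (see \cite{LW}), and the plan of first deducing slow
growth from the POO condition is Kalinin's. The statement of Lemma \ref{slow} is
contained in \cite[Theorem 1.3]{KAL} and \cite[Corollary 4]{GG}. The proof in
\cite{GG} is the closest to ours: it also combines a telescoping sum with the
maximal growth rate, but it selects orbit segments by means of invariant
measures and a lemma of Karlsson and Margulis. We use the pigeonhole principle
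instead. The cut-off of Lemma \ref{cutoff} is a standard device of local
hyperbolic theory (see \cite[Chapter 6]{KH}). It need not preserve the POO
condition away from the origin, which is why the results on global
diffeomorphisms do not apply directly. Lemmas \ref{return} and \ref{bounded}
deal with this.


\subsection{A reminder on closing, and the growth of matrix valued cocycles}
\label{closing}

The map $T$ is {\it topologically transitive} if some orbit
$\{T^n x_0\}_{n \in \Z}$ is dense. It has the {\it closing property} if there are
$c, \lambda, \delta_0 > 0$ such that, whenever $k \geq 1$ and
$\eta := \dist(x,T^k x) < \delta_0$, some point $p = T^k p$ satisfies
\begin{equation}\label{close}
\dist(T^i x, T^i p) \leq c \, \eta \, e^{-\lambda \mu(i)}
\quad \textrm{for } 0 \leq i \leq k, \quad \textrm{where } \mu(i) := \min\{i,k-i\}.
\end{equation}
(The definition in \cite{KAL,NP} also asks for an auxiliary point, which we do not
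need.) We assume this property throughout, and we fix $\alpha \in (0,1]$. The
letter $C$ denotes constants that may change from line to line.

By a {\it Lipschitz cocycle} we mean a family of homeomorphisms $G(x)$ of $\C^d$
fixing $0$ such that, for some $L \geq 1$ and all $x,y \in X$, $z \in \C^d$,
\begin{equation}\label{lip}
\Lip\big(G(x)^{\pm 1}\big) \leq L, \qquad
|G(x)z - G(y)z| \leq L \dist(x,y)^{\alpha} \, |z|.
\end{equation}
Every $\alpha$-H\"older map $X \to \GL$ is an example. Given $b > 0$, we say that
$G$ has {\it growth at most $b$} if, for some $K$,
\[
\Lip G(n,x) \leq K e^{b|n|} \quad \textrm{for all } n \in \Z, \ x \in X.
\]
An {\it orbit over $x$} is a sequence $z_i = G(i,x)z_0$, $i \in \Z$. It is
determined by any one of its terms, and growth at most $b$ gives
$|z_j| \leq K e^{b|j-i|} |z_i|$.

\begin{lema}\label{telescope}
Let $G$ be a Lipschitz cocycle of growth at most $b$. If $(z_i)$ and $(w_i)$ are
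orbits over $x$ and $p$ respectively, and $z_m = w_m$, then for every $j \in \Z$,
\[
|z_j - w_j| \leq K L e^b \sum_{i} e^{b|j-i|} \dist(T^i x, T^i p)^{\alpha} \, |z_i|,
\]
where $i$ runs over the integers between $m$ and $j$, both included.
\end{lema}

\noindent{\it Proof.} Put $u_i := G(j-i,T^i p)z_i$, so that $u_m = w_j$ and
$u_j = z_j$. The points $u_{i+1}$ and $u_i$ are the images of $G(T^i x)z_i$ and
$G(T^i p)z_i$ under the same map $G(j-i-1,T^{i+1}p)$. Hence
$|u_{i+1} - u_i| \leq K e^{b|j-i-1|} L \dist(T^i x,T^i p)^{\alpha} |z_i|$, and it
remains to sum. \fin

The idea of the next proof is that every long orbit segment spends a definite
proportion of its time very near a periodic orbit, and there it cannot grow at
the maximal rate.

\begin{lema}\label{slow}
If $A \colon X \to \GL$ is $\alpha$-H\"older and satisfies the POO condition, then
it has growth at most $b$ for every $b > 0$.
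\end{lema}

\noindent{\it Proof.} The sequence
$s(n) := \max_x \max\{\|A(n,x)\|, \|A(n,x)^{-1}\|\} \geq 1$ is submultiplicative,
so $a := \lim_{n \to \infty} \frac1n \log s(n) \geq 0$ exists, and $A$ has growth
at most $b$ for every $b > a$. We must show that $a = 0$. By compactness, there is
$M$ such that among any $M+1$ points of $X$, two are less than $\delta_0$ apart.

Fix $b > a$ and put $\gamma := \min\{b,\lambda\alpha\}$. Let $\ell \geq 1$,
$n := 5M\ell$ and $x \in X$; the constants below do not depend on $\ell$ or $x$.
Looking at the points $T^{5t\ell}x$, $0 \leq t \leq M$, we find inside
$x, \dots, T^n x$ a segment $y, \dots, T^k y$ with $k \geq 5\ell$ and
$\dist(y,T^k y) < \delta_0$. Let $p$ be the periodic point that closes it as in
(\ref{close}), and put $h := k - 2\ell \geq 3\ell$.

Let $\{m,j\} = \{\ell, k-\ell\}$, in either order, and take any orbits $(z_i)$
over $y$ and $(w_i)$ over $p$ with $z_m = w_m$. By the POO condition, $(w_i)$ is
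$k$-periodic. Since $j \equiv m \pm 2\ell \pmod k$, this gives
\[
|w_j| \leq K e^{2b\ell} |z_m| \leq K e^{bh - b\ell} |z_m|.
\]
For $i$ between $m$ and $j$ we have $\mu(i) \geq \ell$ and
$e^{b|j-i|}|z_i| \leq K e^{bh}|z_m|$, so Lemma \ref{telescope} gives
\[
|z_j - w_j| \leq C n \, e^{bh - \lambda\alpha\ell} |z_m|.
\]
Adding these bounds, for each of the two orders, we get
$\|A(h,T^{\ell}y)^{\pm 1}\| \leq C n \, e^{bh - \gamma\ell}$. The other factors of
$A(n,x)$ form two blocks of total length $n-h$, and therefore
\[
s(n) \leq C n \, e^{bn - \gamma\ell}.
\]
Letting $\ell \to \infty$ yields $a \leq b - \min\{b,\lambda\alpha\}/(5M)$. Letting
now $b$ decrease to $a$ yields $\min\{a,\lambda\alpha\} \leq 0$, that is, $a = 0$.
\fin

A reader who takes Kalinin's theorem for granted, as is done in \cite{NP}, may
skip this proof, because a matrix valued coboundary is bounded. With the proof
included, we recover Kalinin's theorem: apply the Main Theorem to a linear cocycle
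and differentiate at $0$.


\subsection{The group $\Germ$}
\label{germs}

Let $B_R$ be the open Euclidean ball of radius $R$ about $0 \in \C^d$. A map
$F \colon X \to \Germ$ is {\it $\alpha$-H\"older} if, for some $R > 0$, all the
germs $F(x)$ are represented by bounded holomorphic maps on $B_R$, and
\[
\sup_{B_R} |F(x) - F(y)| \leq C \dist(x,y)^{\alpha} \quad \textrm{for all } x,y \in X.
\]
In \cite{NP}, the supremum is replaced by the $L^2$-norm on the torus
$|z_1| = \dots = |z_d| = R$. Each of the two norms is bounded by a multiple of the
other after shrinking the radius (by Cauchy's formula in one direction, trivially
in the other), so the two definitions agree.

\paragraph{A cut-off.} To avoid keeping track of domains, we extend the germs to
the whole of $\C^d$.

\begin{lema}\label{cutoff}
Let $F \colon X \to \Germ$ be $\alpha$-H\"older and satisfy the POO condition. For
every $b > 0$, there are $\rho \in (0,R)$ and a Lipschitz cocycle $G$ of growth at
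most $b$ such that $G(x) = F(x)$ on $B_{\rho}$ for all $x \in X$.
\end{lema}

\noindent{\it Proof.} Write $F(x) = A(x) + f(x)$, where $A(x)$ is the derivative
of $F(x)$ at $0$. For $\rho \leq R/2$, let $\pi$ be the nearest-point projection
of $\C^d$ onto $\overline{B_{\rho}}$, which is $1$-Lipschitz, and set
\[
G(x) := A(x) + f(x) \circ \pi.
\]
Cauchy's estimates show that $A$ is $\alpha$-H\"older, that $G$ satisfies the second
inequality in (\ref{lip}), and that $\Lip(G(x) - A(x)) = O(\rho)$ uniformly in $x$.
By the contraction principle, if $P \in \GL$ and $\Lip g < \|P^{-1}\|^{-1}$, then
$P + g$ is a homeomorphism of $\C^d$ whose inverse has Lipschitz constant at most
$(\|P^{-1}\|^{-1} - \Lip g)^{-1}$. Thus $G$ is a Lipschitz cocycle for small $\rho$.

By the chain rule, $A$ satisfies the POO condition, so Lemma \ref{slow} provides
$q \geq 1$ with $\max_x \|A(q,x)^{\pm 1}\| < e^{bq}$. For this fixed $q$ we have
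$\Lip(G(q,x) - A(q,x)) = O(\rho)$ uniformly in $x$. Hence, for small $\rho$, all the
maps $G(q,x)^{\pm 1}$ are $e^{bq}$-Lipschitz. Cutting $G(n,x)$ into blocks of length
$q$ gives $\Lip G(n,x) \leq L^q e^{b|n|}$. \fin


\subsection{Proof of the Main Theorem}

Fix $\rho$ and $G$ as in Lemma \ref{cutoff}, with $b := \lambda\alpha/3$.

\paragraph{A closing estimate.} We first show that when the base point nearly
returns, so does the point in the fiber, provided that it has stayed in the region
where $G = F$.

\begin{lema}\label{return}
There is $\delta > 0$ with the following property. Suppose that $k \geq 1$ and
$\eta := \dist(x,T^k x) < \delta$. Let $U$ be a connected open neighborhood of $0$
such that $G(i,x)U \subset B_{\rho/2}$ for $0 \leq i \leq k$. Then every orbit
$(z_i)$ over $x$ with $z_0 \in U$ satisfies
\[
|z_k - z_0| \leq \tfrac12 \, (\eta/\delta)^{\alpha} \, (|z_0| + |z_k|).
\]
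In particular, $|z_0|/3 \leq |z_k| \leq 3|z_0|$.
\end{lema}

\noindent{\it Proof.} We will take $\delta \leq \delta_0$, so there is a periodic
point $p$ as in (\ref{close}). Let $(w_i)$ be the orbit over $p$ that meets $(z_i)$
at the {\em middle} time $m := \lfloor k/2 \rfloor$, and put
$\sigma := |z_0| + |z_k| < \rho$. Let $0 \leq j \leq k$. For $i$ between $m$ and $j$
we have $|j-i| \leq \mu(i) + 1$, and, comparing $z_i$ with the nearer end of the
segment, $|z_i| \leq K e^{b\mu(i)} \sigma$. Since $2b - \lambda\alpha < 0$,
Lemma \ref{telescope} gives
\[
|z_j - w_j| \leq C \eta^{\alpha} \sigma \sum_{i=0}^{k} e^{(2b - \lambda\alpha)\mu(i)}
\leq C_1 \eta^{\alpha} \sigma,
\]
where $C_1$ depends only on $G$ and $T$. Choose $\delta \leq \delta_0$ with
$C_1 \delta^{\alpha} \leq 1/4$. Then
\begin{equation}\label{shadow}
|z_j - w_j| \leq \tfrac14 \, (\eta/\delta)^{\alpha} \, \sigma
\quad \textrm{for } 0 \leq j \leq k,
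\end{equation}
and in particular $w_0, \dots, w_k$ lie in $B_{\rho}$.

As $z_0$ ranges over $U$, the point $w_0$ ranges over
$V := G(m,p)^{-1} G(m,x) U$, which is a connected open neighborhood of $0$. By what
precedes, $G(k,p)$ coincides on $V$ with the holomorphic map
$F(T^{k-1}p) \circ \dots \circ F(p)$. This map is the identity near $0$ by the POO
condition, hence on all of $V$. So $w_k = w_0$, and the lemma follows from
(\ref{shadow}) for $j = 0$ and $j = k$. \fin

\paragraph{An induction along a dense orbit.} Let $x_n := T^n x_0$, $n \in \Z$, be
a dense orbit, and put $H_n := G(n,x_0)$. Choose $N$ such that every point of $X$ is
at distance less than $\delta$ from some $x_m$ with $|m| \leq N$. Set
\[
\kappa := 3L^N, \qquad r := \frac{\rho}{2L\kappa}.
\]

\begin{lema}\label{bounded}
For all $n \in \Z$ and $z \in B_r$, one has $|z|/\kappa \leq |H_n z| \leq \kappa|z|$.
\end{lema}

\noindent{\it Proof.} For $|n| \leq N$, this holds even with $L^N$ in place of
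$\kappa$. Let $|n| > N$, and assume the claim for all indices of smaller absolute
value. One more step of the cocycle multiplies norms by at most $L$, so
$H_i(B_r) \subset B_{L\kappa r} = B_{\rho/2}$ for all $|i| \leq |n|$. Choose $m$ with
$|m| \leq N$ and $\dist(x_m,x_n) < \delta$. Lemma \ref{return} applies to the orbit
segment between $x_m$ and $x_n$, with $U := H_{\min\{m,n\}}(B_r)$. Thus $|H_n z|$ is
within a factor $3$ of $|H_m z|$, which is within a factor $L^N$ of $|z|$. \fin

We can now conclude. By Lemma \ref{bounded}, $H_n(B_r) \subset B_{\rho/2}$ for all
$n$, so
\begin{equation}\label{eqn}
H_{n+1} = F(x_n) \circ H_n \quad \textrm{on } B_r.
\end{equation}
Each $F(x_n)$ is holomorphic and injective on $B_{\rho}$, hence biholomorphic onto
its image. Since $H_0$ is the identity, every $H_n$ is holomorphic on $B_r$.
Moreover, for all $m,n \in \Z$,
\[
\sup_{B_r} |H_n - H_m| \leq \rho \, \delta^{-\alpha} \dist(x_n,x_m)^{\alpha}.
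\]
Indeed, this follows from Lemma \ref{return} if $\dist(x_n,x_m) < \delta$, and
otherwise it holds because the left-hand side is at most $\rho$. Therefore
$x_n \mapsto H_n|_{B_r}$ is well defined, and extends to an $\alpha$-H\"older map
$H$ from $X$ to the Banach space of bounded holomorphic maps $B_r \to \C^d$. By
continuity, Lemma \ref{bounded} gives $|z|/\kappa \leq |H(x)z| \leq \kappa|z|$ on
$B_r$ for every $x \in X$. So $H(x)$ fixes $0$ and has invertible derivative there,
that is, $H(x) \in \Germ$. Finally, passing to the limit in (\ref{eqn}) gives
$H(Tx) = F(x) \circ H(x)$ for every $x \in X$. \fin


\end{document}
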